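\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title[Free companions of Bass units]{Free companions of Bass units in the integral group ring of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $u\in\Z G$ be a Bass unit of infinite order modulo the centre. Gon\c{c}alves and del R\'io conjectured that, if $u$ is based on an element of prime order, then there is a Bass unit or a bicyclic unit $v$ such that suitable powers of $u$ and $v$ generate a non-abelian free group. We prove this conjecture. Moreover, we obtain the same conclusion for elements of prime power order, and for elements of arbitrary order unless $G$ has a section in one explicit family of solvable groups. No exception remains if one also admits the units $1+(1-h)g\widetilde{H}$, with $H$ a subgroup containing $h$.
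\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the unit group $\U(\Z G)$ of the integral group ring of a finite group $G$ rests on two explicit families, the Bass units \cite{Bass} and the bicyclic units. For many groups they generate a subgroup of finite index \cite{JL}, and so one would like to understand the relations between them.

Hartley and Pickel \cite{HP} showed that $\U(\Z G)$ contains a non-abelian free group unless it is abelian or finite. Marciniak and Sehgal \cite{MS} made this constructive by pairing every non-trivial bicyclic unit with a second one. Free groups involving Bass units were found, among others, by Gon\c{c}alves and Passman \cite{GP}; see \cite{survey} for a survey. Call a unit $v$ a \emph{free companion} of a unit $u$ if $\langle u^j,v^j\rangle$ is free of rank $2$ for some $j$. A unit with a free companion has infinite order modulo the centre of $\U(\Z G)$. In 2011 Gon\c{c}alves and del R\'io \cite{GR} conjectured the following converse (see also \cite[Conjecture 1]{GGR}): \emph{a Bass unit that is based on an element of prime order and has infinite order modulo the centre has a free companion which is a Bass unit or a bicyclic unit.}

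They proved this for solvable groups. Gon\c{c}alves, Guralnick and del R\'io \cite{GGR} then reduced the conjecture to $G=\PSL_2(q)$, with the prime order $p$ dividing $q+1$. They settled the cases $q$ even and $q+1=2p$, and they checked $q<10000$ by computer. To our knowledge the case of odd $q$ has remained open. The recent theorems of Janssens, Temmerman and Thilmany \cite{JTT} provide ping-pong partners for finite subgroups and for shifted bicyclic units. They do not concern Bass units, and the partners are products of bicyclic units.

Our starting point is an idea used by Janssens, Jespers and Temmerman \cite{JJT} to construct free products of cyclic groups. They pass to a small section of $G$ and choose an irreducible representation in which the idempotent $\widehat{h}$ has rank one. There $(1-h)g\widetilde{h}$ is an elementary matrix, and freeness can be read off from a single matrix entry. The usefulness of rank one for the conjecture was already pointed out in \cite{GGR}, but in the permutation module used there the bicyclic unit at hand has rank two when $q$ is odd. We choose the representation so that $\widehat{h}$ itself has rank one. Then $g$ is left free, and irreducibility provides a non-zero entry without any computation.

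In this paper we prove the conjecture, and we also deal with Bass units based on elements of arbitrary order. We show that every Bass unit of infinite order modulo the centre has a free companion which is either a Bass unit or a unit $1+(1-h)g\widetilde{H}$, with $h$ in a subgroup $H$ (Theorem~\ref{main}). Further, one can take $H=\langle h\rangle$, that is, an ordinary bicyclic unit, unless $G$ has a section in one explicit family. For that family we do not know whether $H$ can be chosen cyclic. It plays no role for elements of prime power order, for the units $u_{2,m}(a)$ and $u_{3,m}(a)$, or for supersolvable or metabelian groups. The conjecture itself needs only Sections 2 and 3 together with \cite{GR,GGR}. The general theorem does not use the results of those papers, but like \cite{GGR} it depends on the classification of finite simple groups.

All groups denoted by $G$ are finite, and $o(g)$ is the order of $g\in G$. For a subgroup $H$ we write $\widetilde{H}=\sum_{h\in H}h$ and $\widehat{H}=\widetilde{H}/|H|$, abbreviated to $\widetilde{h}$ and $\widehat{h}$ when $H=\langle h\rangle$. Representations are complex and unitary, and $V^H$ is the space of $H$-fixed vectors of $V$. The group of complex $n$-th roots of unity is denoted by $\mu_n$.

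\section{Preliminaries}

It is convenient to work with logarithms of units. We say that two elements $X,Y$ of a finite dimensional real or complex algebra form a \emph{free pair} if $e^{sX}$ and $e^{tY}$ freely generate a free group for all large real $s$ and $t$. This is unaffected by positive scalar factors. It holds as soon as it holds in a homomorphic image, for instance on an invariant subspace or a quotient of a module.

In this section operators act on a finite dimensional Hilbert space. The first lemma is a standard application of the Ping-Pong Lemma; compare the criteria in \cite{GP}.

\begin{lemma}\label{pingpong}
Let $X$ be self-adjoint, and let $P_+$ and $P_-$ be the spectral projections for its largest and smallest eigenvalue. Let $Y$ be either self-adjoint and not scalar, with corresponding projections $Q_\pm$, or non-zero with $Y^2=0$, in which case put $Q_+=Q_-=Y$. If $Q_\varepsilon P_\eta$ is injective on $\im Q_\delta$ for all signs $\varepsilon,\eta,\delta$, then $(X,Y)$ is a free pair. In particular, two non-commuting self-adjoint operators on a plane form a free pair.
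\end{lemma}

\begin{proof}
There are non-zero scalars $\alpha_s,\beta_t$ such that $\|\alpha_se^{sX}\|=1$, $\alpha_se^{sX}\to P_\pm$ as $s\to\pm\infty$, and $\beta_te^{tY}\to Q_\pm$ as $t\to\pm\infty$. Put $I=\im Q_+\cup\im Q_-$. By the assumption, there are $c,c'>0$ such that $\|Q_\varepsilon P_\eta x\|\geq 2c\|x\|$ for all signs and all $x$ in
$$\Omega_1=\{x\neq0\mid \operatorname{dist}(x,I)\leq c'\|x\|\}.$$
Let $\Omega_2$ consist of the $y\neq0$ with $\|Q_+y\|\geq c\|y\|$ and $\|Q_-y\|\geq c\|y\|$. The two limits give $e^{sX}\Omega_1\subseteq\Omega_2$ and $e^{tY}\Omega_2\subseteq\Omega_1$ for $|s|$ and $|t|$ large. Since $Q_+Q_-=0$, the non-zero vectors of $\im Q_-$ lie in $\Omega_1\setminus\Omega_2$. A non-trivial word in $e^{sX}$ and $e^{tY}$ is conjugate to a reduced word that begins and ends with a power of $e^{sX}$. The latter maps $\Omega_1$ into $\Omega_2$, so it is not the identity.
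\end{proof}

For a square-zero operator one can discard the eigenvalues of $X$ that it does not see. A similar quotient is taken in \cite{GGR}.

\begin{lemma}\label{nilpotent}
Let $X$ be self-adjoint with spectral projections $P_\lambda$, and let $Y^2=0$. Suppose that each $YP_\lambda Y$ is either zero or of the same rank as $Y$, and that not all of them are zero. Then $(X,Y)$ is a free pair.
\end{lemma}

\begin{proof}
Put $U=\im Y$ and $\Lambda=\{\lambda\mid YP_\lambda Y\neq0\}$. Then $YP_\lambda$ maps $U$ bijectively onto $U$ if $\lambda\in\Lambda$, and kills $U$ otherwise. The subspaces $V_1=\bigoplus_\lambda P_\lambda U$ and $V_0=\bigoplus_{\lambda\notin\Lambda}P_\lambda U$ are invariant under $X$ and $Y$. On $V_1/V_0\cong\bigoplus_{\lambda\in\Lambda}P_\lambda U$ the operator $X$ is self-adjoint with spectrum $\Lambda$. The space $U$ embeds in this quotient as the image of $Y$, and $YP_\lambda$ is injective on it for each $\lambda\in\Lambda$. So Lemma~\ref{pingpong} applies to $V_1/V_0$.
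\end{proof}

The last lemma will give simple extreme eigenvalues for certain Bass units.

\begin{lemma}\label{moebius}
Let $\omega$ be a root of unity of prime order $p$. For a root of unity $\zeta\neq1$ put $\rho(\zeta)=|1-\omega\zeta|/|1-\zeta|$.
\begin{enumerate}
\item If $p=2$, then $\rho(\zeta)=\rho(\zeta')$ only if $\zeta'=\zeta^{\pm1}$.
\item If $p$ is odd, $d\geq3$ and $\theta\notin\mu_d$ is a root of unity, then $\rho$ attains its maximum on $\theta\mu_d$ only once, and likewise its minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
The M\"obius transformation $\zeta\mapsto(1-\omega\zeta)/(1-\zeta)$ maps the unit circle bijectively onto an extended line through $0$. So if $\rho(\zeta)=\rho(\zeta')$ and $\zeta\neq\zeta'$, then the images of $\zeta$ and $\zeta'$ are opposite. This means that
$$(1+\omega)(\zeta+\zeta')=2(1+\omega\zeta\zeta').$$
For $p=2$ we get $\zeta\zeta'=1$. For odd $p$ the number $1+\omega$ is a unit. Hence $(\zeta+\zeta')/2$ is an algebraic integer whose conjugates have modulus less than $1$, and so it is zero. Then $\omega\zeta^2=1$ and $\rho(\zeta)=1$. Finally, the conditions $\rho>1$ and $\rho<1$ define opposite open half circles, and a regular polygon has a vertex in each of them.
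\end{proof}

\section{Bass units and idempotents of rank one}

In this section we first attach a self-adjoint element to each Bass unit. Next we show how an idempotent of rank one produces a free companion, and we apply this to the groups left open in \cite{GGR}.

Let $a\in G$ have order $n$, and let $k,m$ be positive integers with $k^m\equiv1\bmod n$. The corresponding Bass unit is
$$u_{k,m}(a)=(1+a+\dots+a^{k-1})^m+\frac{1-k^m}{n}\,\widetilde{a}.$$
The bicyclic units that we use are the units $1+(1-h)g\widetilde{h}$, with $g,h\in G$. For $\zeta\in\mu_n$ put
$$\phi_k(\zeta)=\log\left|\frac{1-\zeta^k}{1-\zeta}\right|\quad(\zeta\neq1),\qquad\phi_k(1)=0.$$
This number depends only on $\pm k$ modulo the order of $\zeta$, and $\phi_k(\zeta^{-1})=\phi_k(\zeta)$. Hence there is a unique $X_k(a)\in\R\langle a\rangle$ that is sent to $\phi_k(\zeta)$ by each character $a\mapsto\zeta$. It is self-adjoint in every representation of $G$. As $((1-\zeta^k)/(1-\zeta))^{2n}$ is positive, we have
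\begin{equation}\label{exp}
u_{k,m}(a)^{2n}=e^{2nmX_k(a)}.
\end{equation}
In particular, $u_{k,m}(a)$ has infinite order modulo the centre precisely when $X_k(a)$ is not central in $\R G$.

We say that $X=X_k(a)$ \emph{has a companion} if $(X,Y)$ is a free pair for some $Y$ of the form $X_l(b)$ or $(1-h)g\widetilde{h}$, with $b,g,h\in G$. If we allow $Y=(1-h)g\widetilde{H}$, with $h$ in a subgroup $H$, then we speak of a \emph{generalised companion}. These last elements satisfy $Y^2=0$, so $e^{tY}=1+tY$. By \eqref{exp}, the unit $u_{l,m'}(b)$, respectively $1+Y$, then is a free companion of $u_{k,m}(a)$.

As in \cite{GGR}, put $D_G(a)=\{g\in G\mid a^g=a^{\pm1}\}$. We need the independence lemma of Franz \cite{Franz}. It says that integers $c_j$, indexed by $j\in(\Z/n\Z)^\times$, all vanish if $c_j=c_{-j}$, $\sum_jc_j=0$ and $\prod_j(1-\zeta^j)^{c_j}=1$ for all $1\neq\zeta\in\mu_n$.

\begin{lemma}\label{centraliser}
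If $k\equiv\pm1\bmod n$ then $X_k(a)=0$. Otherwise $X_k(a)\neq0$ and its centraliser in $G$ is $D_G(a)$.
\end{lemma}

\begin{proof}
The first claim is clear. Assume $k\not\equiv\pm1\bmod n$. Then $X=X_k(a)\neq0$ by Franz's lemma, and $D_G(a)$ centralises $X$.

Suppose $X\in\R\langle a^p\rangle$ for a prime $p\mid n$. Then $\phi_k$ is constant on the cosets of $\mu_p$. The identity $\prod_{\omega\in\mu_p}(1-\omega\zeta)=1-\zeta^p$ therefore gives $\phi_k(\zeta^p)=p\,\phi_k(\zeta)$ for all $\zeta\in\mu_n$. This forces $\phi_k=0$, a contradiction. So the support of $X$ generates $\langle a\rangle$.

If $g$ centralises $X$, it follows that $a^g=a^s$ for some $s$, and that $\phi_k(\zeta^s)=\phi_k(\zeta)$ on $\mu_n$. By Franz's lemma the multisets $\{\pm sk,\pm1\}$ and $\{\pm s,\pm k\}$ agree modulo $n$. Hence $s\equiv\pm1$.
\end{proof}

Recall that an irreducible representation is \emph{quaternionic} if it carries a non-zero invariant alternating form. It then commutes with an antilinear map $J$ with $J^2=-1$, so all elements of $\R G$ have even rank on it.

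\begin{proposition}\label{rankone}
Let $V$ be an irreducible representation of $G$ on which $X=X_k(a)$ is not scalar, and let $H$ be a subgroup. Assume that $\dim V^H=1$, or that $\dim V^H=2$ and $V$ is quaternionic.
\begin{enumerate}
\item If some translate of $V^H$ is not contained in an eigenspace of $X$, then $X$ has a generalised companion. If $H$ is cyclic, then $X$ has a companion of the form $(1-h)g\widetilde{h}$.
\item Otherwise $V$ is the orthogonal sum of at least two subspaces that are permuted transitively by $G$. One of them contains $V^H$, and their number divides $\dim V/\dim V^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Conjugating $H$, we may assume that $V^H$ is not contained in an eigenspace. If $V^H$ were $X$-invariant, it would contain an eigenvector $f$, and it would be spanned by $f$, or by $f$ and $Jf$. So there is $f\in V^H$ with $Xf\notin V^H$. Take $h\in H$ with $(1-h^{-1})Xf\neq0$; if $H$ is cyclic, any generator will do. Since the vectors $gf$ span $V$, there is $g\in G$ with
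$$\langle X(1-h)gf,f\rangle=\langle gf,(1-h^{-1})Xf\rangle\neq0.$$
Put $Y=(1-h)g\widehat{H}$. The spectral projections $P_\lambda$ of $X$ are real polynomials in $X$, and by the above $\widehat{H}P_\lambda Y\neq0$ for some $\lambda$. By the assumption on $\dim V^H$, each operator $\widehat{H}P_\lambda Y$ is zero or invertible on $V^H$. As $YP_\lambda Y=Y(\widehat{H}P_\lambda Y)$, Lemma~\ref{nilpotent} applies.

(2) Join two translates of $V^H$ if they are not orthogonal. The spans of the connected components are mutually orthogonal, they add up to $V$, and $G$ permutes them transitively. Each lies in an eigenspace of $X$, so there are at least two. In the quaternionic case they are $J$-invariant, hence of even dimension.
\end{proof}

We will use the following fact twice. If a subgroup of $\PSL_2(q)$ or $\PGL_2(q)$ has index prime to $q$ and less than $q+1$, then it contains $\PSL_2(q)$. Indeed, it contains a maximal unipotent subgroup but lies in no Borel subgroup. So it contains two maximal unipotent subgroups, and these generate $\PSL_2(q)$. For the characters used below see \cite[Section 5.2]{FH} and \cite{Janusz}.

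\begin{theorem}\label{psl}
Let $q\geq4$ and let $G$ be $\PGL_2(q)$ or $\PSL_2(q)$. If $a$ lies in a non-split torus of $G$ and $k\not\equiv\pm1\bmod o(a)$, then $X_k(a)$ has a companion of the form $(1-h)g\widetilde{h}$.
\end{theorem}

\begin{proof}
Let $T$ be the non-split torus containing $a$, a cyclic group. Choose a character $\psi$ of $T$ with $\phi_k(\psi(a))\neq0$. Since $\phi_k(\pm1)=0$, we have $\psi^2\neq1$. We will find an irreducible representation $V$ and an element $h$ such that
\begin{itemize}
\item $V|_T$ contains $1$ and $\psi$, so that $X_k(a)$ is not scalar on $V$;
\item $V|_{\langle h\rangle}$ is the regular representation, and $G=\PSL_2(q)\langle h\rangle$;
\item $\dim V$ is prime to $q$ and less than $q+1$.
\end{itemize}
The result then follows from Proposition~\ref{rankone}. Indeed, in case (2) of that proposition, the stabiliser of the summand containing $V^{\langle h\rangle}$ would be a proper subgroup containing both $\PSL_2(q)$ and $h$.

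First let $G=\PGL_2(q)$; this includes all even $q$. At least four characters $\theta$ of $T$ satisfy $\theta^2\neq1$, so we can take one with $\theta\neq\psi^{\pm1}$. The corresponding cuspidal character has degree $q-1$ and vanishes on the non-trivial elements of a split torus. On $T$ it equals the regular character minus $\theta+\theta^{-1}$. Take for $h$ a generator of a split torus.

Next let $G=\PSL_2(q)$ with $q\equiv\varepsilon\bmod4$, $\varepsilon=\pm1$. Take for $V$ a Weil representation, of odd degree $(q+\varepsilon)/2$, and for $h$ a generator of a torus of order $(q+\varepsilon)/2$. The character of $V$ vanishes on $\langle h\rangle\setminus\{1\}$. If $\varepsilon=1$, then $V|_T$ is regular. If $\varepsilon=-1$, then it is the regular representation minus the character of order two.
\end{proof}

Together with the reduction in \cite{GR,GGR}, this already proves the conjecture; note that $\PSL_2(5)\cong\PSL_2(4)$.

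\section{Critical groups}

We now turn to elements of arbitrary order. Adapting a notion from \cite{GR}, we call $(G,a)$ \emph{critical} for $k$ if the following hold: $X=X_k(a)$ is not central in $\R G$, it is centralised by every proper subgroup containing $a$, and its image is central in the group algebra of every proper quotient of $G$.

In this section $(G,a)$ is critical, $n=o(a)$, $D=D_G(a)$ and $C=C_G(a)$. By Lemma~\ref{centraliser} we have $k\not\equiv\pm1\bmod n$, so that $n\notin\{1,2,3,4,6\}$. Also, $D$ is the unique maximal subgroup containing $a$, so $G=\langle a,g\rangle$ for all $g\notin D$. We fix an irreducible representation $V$ on which $X$ is not scalar. It is faithful, and hence the centre $Z$ of $G$ is cyclic.

\begin{lemma}\label{normal}
If $D$ is normal in $G$, then $X$ has a companion.
\end{lemma}

\begin{proof}
The index of $D$ is a prime $p$. Any two conjugates of $a$ centralise or invert each other. If $b$ is a conjugate that inverts $a$, then $a^2$ commutes with $b$ and so $a^4=1$, which is excluded. Hence the normal closure $A$ of $a$ is abelian.

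Let $h\notin D$. Then $G=A\langle h\rangle$, so $V$ has an orthonormal basis $x,hx,\dots,h^{s-1}x$ of eigenvectors of $A$, with $h^s$ scalar. In this basis $X$ is diagonal. The eigenvalues of $h$ are simple, and its eigenvectors have no zero coordinate. If $1$ is an eigenvalue of $h$, then Proposition~\ref{rankone}(1) applies. So we may assume that no $h\notin D$ has the eigenvalue $1$.

Suppose $p$ is odd, and take $h\notin D$ of order $p^f$. Then $h^p$ centralises $a$, hence $A$. So $s=p$, and $f\geq2$ because $1$ is not an eigenvalue. Put $l=1+p^{f-1}$. On $V$ we have $h^l=\omega h$, with $\omega$ a scalar of order $p$. By Lemma~\ref{moebius}(2), the extreme eigenvalues of $Y=X_l(h)$ are simple. Let $P$ be a spectral projection of $X$, and let $y,y'$ be eigenvectors of $h$. Then $\langle Py,y'\rangle$ is a non-zero multiple of $\sum_{i\in I}\xi^i$, for some $\xi\in\mu_p$ and some non-empty proper subset $I$ of $\Z/p\Z$. Such a sum is not zero, so Lemma~\ref{pingpong} applies.

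Suppose $p=2$. As $D$ centralises $X$, the operator $X$ has exactly two eigenspaces $V_1,V_2$, and each $h\notin D$ interchanges them. Let $x_1+x_2$, with $x_i\in V_i$, be an eigenvector of $h$ with eigenvalue $\theta$. Then $x_1-x_2$ is an eigenvector with eigenvalue $-\theta$.

If the order of $\theta$ is not in $\{1,2,3,4,6\}$, choose $l$ prime to $o(h)$ with $\theta^l\neq\theta^{\pm1}$. Then $l$ is odd, and Lemma~\ref{moebius}(1) gives $\phi_l(\theta)\neq\phi_l(-\theta)$. So $X$ and $X_l(h)$ do not commute on the invariant plane spanned by $x_1$ and $x_2$, and they form a free pair. If $\theta^6=1$, then $h^3\notin D$ has the eigenvalue $1$, which was excluded.

There remains the case that all eigenvalues of all $h\notin D$ are $\pm i$. Then $\dim V=2$ and $\det h=1$ for all $h\notin D$. Hence $\det a=1$, and $X$ is scalar, a contradiction.
\end{proof}

From now on $D$ is not normal. If $g\notin D$ then $D^g\neq D$, and $D^g$ is the only maximal subgroup containing $a^g$. Thus
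\begin{equation}\label{generate}
G=\langle a,a^g\rangle\quad\text{for all }g\notin D.
\end{equation}

\begin{lemma}\label{core}
If the core $K$ of $D$ is not central, then $X$ has a companion.
\end{lemma}

\begin{proof}
Each element of $K$ centralises or inverts each conjugate of $a$. By \eqref{generate}, some $y\in K$ inverts $a$. Then $a^{-2}=[a,y]\in K$, so $a^4$ commutes with all conjugates of $a$ and is central. As $y$ inverts $a^4$, we get $n=8$, $k\equiv\pm3\bmod8$ and $a^4=-1$ on $V$. Hence $X=c(a+a^{-1})$ on $V$, with $c\neq0$, and $X^2$ is scalar.

The element $a^2\in K$ is not central, so it inverts a conjugate $b$ of $a$. Then $b^2\in K$ does not centralise $a$, and so $b\notin D$. On $V$ we have $Y=X_k(b)=cb(1-b^2)$, where $1-b^2$ is invertible and commutes with $X$. If $Y$ commuted with $X$, then so would $G=\langle a,b\rangle$, which is false. The irreducible representations of the infinite dihedral group have degree at most two, and $X$ and $Y$ are multiples of self-adjoint involutions. So they fail to commute on some invariant plane, and Lemma~\ref{pingpong} applies.
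\end{proof}

So we may assume that the core of $D$ is $Z$. We use bars for images in $\ov G=G/Z$, and we put $d=o(\ov a)$. By \eqref{generate},
\begin{equation}\label{TI}
\ov C\cap\ov C^{\,g}=1\quad\text{for all }g\notin\ov D.
\end{equation}

Suppose that a prime $p$ divides $|Z|$, and let $Z_p\leq Z$ have order $p$. The abelian group $\langle a\rangle Z_p$ is not normal in $G$, by \eqref{generate}. Since the image of $X$ is central for $G/Z_p$, Lemma~\ref{centraliser} shows that $k\equiv\pm1$ modulo the order of $aZ_p$. Therefore
\begin{equation}\label{congruence}
Z_p\leq\langle a\rangle,\qquad k\equiv\pm1\bmod n/p,\qquad d\mid n/p.
\end{equation}
Consider an irreducible representation on which $Z_p$ acts non-trivially. There $a$ has no eigenvalue $1$, and $a^{\pm k}=\omega a$ for one of the signs and a scalar $\omega$ of order $p$. So, with $\rho$ as in Lemma~\ref{moebius},
\begin{equation}\label{rho}
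X=\log\rho(a).
\end{equation}
If $p=2$, then $k$ is odd, and so \eqref{congruence} also forces $4\mid n$.

\begin{lemma}\label{frobenius}
Assume $D=C$. Then $G=N\langle a\rangle$ for a normal subgroup $N\geq Z$ such that $\ov N$ is an elementary abelian $r$-group, on which $\langle\ov a\rangle$ acts faithfully and irreducibly. Moreover:
\begin{enumerate}
\item if $N$ is abelian, then $X$ has a companion;
\item otherwise $Z(N)=Z$, $|\ov N|=r^{2e}$, $r\mid n$, $k\equiv\pm1\bmod d$, and $X$ has a generalised companion. If $e=1$, then $X$ has a companion.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{TI}, $\ov G$ is a Frobenius group with complement $\ov C$. Let $\ov N$ be its kernel. Then $\ov G=\ov N\langle\ov a\rangle$, because this subgroup is not contained in $\ov D$. The kernel is nilpotent and $\ov C=\langle\ov a\rangle$ is maximal, so $\ov N$ is a minimal normal $r$-subgroup, with $r\nmid d$.

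(1) Since no $a^s$ with $0<s<d$ centralises $N$, the space $V$ has an orthonormal basis $(x_i)_{i\in\Z/d\Z}$ such that $ax_i=\theta x_{i+1}$ and $N$ acts on the $x_i$ by distinct characters $\chi_i$. These remain distinct on the Sylow $r$-subgroup $R$ of $N$. For $\xi\in\mu_d$, the vector $f_\xi=\sum_i\xi^{-i}x_i$ is an eigenvector of $a$ with eigenvalue $\theta\xi$. For $y\in R$ we have
$$\langle yf_\xi,f_{\xi'}\rangle=\gamma_y(\xi'/\xi),\qquad\text{where}\quad\gamma_y(\kappa)=\sum_i\chi_i(y)\kappa^i.$$
Modulo a prime ideal above $r$, we have $\gamma_y(1)\equiv d\not\equiv0$, and $\gamma_y(\kappa)\equiv0$ for $1\neq\kappa\in\mu_d$.

If $Z=1$, we may take $\theta=1$, and $f_1$ spans $V^{\langle a\rangle}$. Its translates $yf_1$ span $V$, and none is orthogonal to $f_1$. So they are not all eigenvectors of $X$, and Proposition~\ref{rankone}(1) applies.

Let $Z\neq1$, and choose a prime $p$ dividing $|Z|$, odd if possible. We apply Lemma~\ref{pingpong} to $X$ and $Y=yXy^{-1}=X_k(yay^{-1})$, for a suitable $y\in R$. It suffices that the two extreme eigenspaces of $X$ have the same dimension and that the four blocks of $y$ between them are invertible.

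Suppose first that both extreme eigenvalues are simple. The blocks then are $\gamma_y(1)$ and $\gamma_y(\kappa^{\pm1})$, for some $\kappa\in\mu_d$. As the $\chi_i$ are linearly independent, $\gamma_y(\kappa)\neq0$ for some $y$. A Galois automorphism that fixes $\mu_{|R|}$ and inverts $\mu_d$ shows that also $\gamma_y(\kappa^{-1})\neq0$.

Otherwise $d\geq3$. By \eqref{rho} and Lemma~\ref{moebius}, we have $p=2$, and $a$ has two mutually inverse eigenvalues. Thus $a^d=-1$ and $n=2d$, with $d$ even. So $r$ is odd and $R\cong\ov N$. We may take $\theta=e^{\pi i/d}$; put $\kappa=\theta^2$. The largest eigenvalue of $X$ belongs to the eigenvalues $\theta^{\pm1}$ of $a$, and the smallest to $-\theta^{\pm1}$. The two diagonal blocks have determinant $\gamma_y(1)^2-\gamma_y(\kappa)\gamma_y(\kappa^{-1})\equiv d^2\not\equiv0$. The two other blocks have determinant
$$\gamma_y(-1)^2-\gamma_y(-\kappa)\gamma_y(-\kappa^{-1})=\sum_{i,j}(-1)^{i+j}(1-\kappa^{i-j})\chi_i(y)\chi_j(y).$$
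The fixed point free involution induced by $a^{d/2}$ inverts $R$. So $\chi_i\chi_j$ is trivial on $R$ exactly when $j=i+d/2$. Hence the average of this determinant over $R$ is $\pm2d$, and it is non-zero for some $y$.

(2) By irreducibility $Z(N)=Z$. Commutators define a non-degenerate alternating form on $\ov N$ with values in $Z_r$. So $|\ov N|=r^{2e}$, and \eqref{congruence} holds with $p=r$. The group $N$ has a unique irreducible character over each faithful character of $Z$; it has degree $r^e$ and vanishes outside $Z$. As $G/N$ is cyclic, $V|_N$ affords such a character.

The map $\ov y\mapsto y^rZ^r$ is a homomorphism $\ov N\to Z/Z^r$. For $r=2$ this uses that $4$ divides $n/d$, hence $|Z|$. The map is $a$-invariant and therefore trivial. So each non-trivial element of $\ov N$ lifts to an element of order $r$. Lifting a basis of a maximal isotropic subspace, we obtain an elementary abelian group $H$ of order $r^e$ with $H\cap Z=1$. Then $\dim V^H=1$.

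It remains to exclude case (2) of Proposition~\ref{rankone}. The group $N$ would permute the summands transitively. The stabiliser in $N$ of a summand contains $Z$, so it is normal in $N$. Hence it is the same for all summands, and it is normal in $G$. So it is $N$ or $Z$. This is impossible, since the number of summands lies between $2$ and $r^e$.
\end{proof}

We are left with $[D:C]=2$. Then $a^d$ is central and is inverted by an element of $D$. So $n\in\{d,2d\}$ and $d\geq4$. For elements of prime order the next lemma is contained in \cite[Theorem 1]{GGR}, and our treatment of the groups of Lie type begins in the same way. For standard facts on these groups we refer to \cite{Carter,GLS}.

\begin{lemma}\label{classification}
If $[D:C]=2$, then $\ov G$ is isomorphic to $\PSL_2(q)$ or $\PGL_2(q)$, with $q\geq4$.
\end{lemma}

\begin{proof}
We work in $\ov G$ and omit the bars. Thus $a$ has order $d\geq4$, it is centralised by $C$, and it is inverted by the elements of $D\setminus C$. From \eqref{TI} we get:
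\begin{itemize}
\item[(i)] $N_G(R)\leq D$ for every subgroup $1\neq R\leq C$;
\item[(ii)] $D\cap D^g$ is an elementary abelian $2$-group of order at most $4$, for $g\notin D$.
\end{itemize}

Let $S$ be a minimal normal subgroup. As $D$ has trivial core, $G=S\langle a\rangle$. If $S$ were abelian, then $S\cap D=1$ and $D=\langle a\rangle$, which is false. Since $a$ is conjugate to $a^{-1}$, we have $[G:S]\leq2$. Suppose $S=S_1\times S_2$, with $a$ interchanging the factors, and write $a^2=(b_1,b_2)$. By (i), $C_{S_1}(b_1)$ lies in $D$, and it meets $C$ trivially. So it has order at most $2$, which is impossible in a non-abelian simple group. Hence $G$ is almost simple with socle $S$.

We also note that $G$ is not an alternating group $A_m$ with $m\geq7$. Indeed, if $D$ contains a $3$-cycle, then this lies in $C$, and by (i) $D$ contains all $3$-cycles disjoint from it. Repeating this gives $D=G$. So $a$ preserves no non-trivial proper subset, and no non-trivial block system with blocks of size at least $3$. Thus $a$ is an $m$-cycle with $m$ prime. But then it is conjugate to $(m-1)/2\geq3$ of its powers.

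\emph{Case 1: $|C|$ is even.} We claim that $D\setminus C$ contains an involution lying in a conjugate of $C$. Suppose not. Let $y\in C$ be an involution, let $j$ be the number of its conjugates in $C$, and put $M=[G:D]$. Then $y$ has $jM$ conjugates, of which $j$ lie in $D$.

Assume that two distinct conjugates $y',y''$ lie in the same coset $Dy'\neq D$, and let $y'\in C^g$. Then $y''y'\in D\cap D^{y'}$, so $y'$ and $y''$ commute by (ii). By (i), $y''\in D^g$, and hence $y''\in C^g$. So $y''y'$ is an involution in $C^g\cap D$, and it must lie in $C$. This gives $C^g=C$, a contradiction. It follows that $jM\leq j+M-1$, that is, $j=1$. So $y$ commutes with none of its other conjugates, contrary to Glauberman's $Z^*$-theorem \cite{Glauberman}. This proves the claim.

Let $x\in C^g\cap(D\setminus C)$ be an involution. It centralises an involution $y\in C$. By (i) and (ii), the four-group $\langle x,y\rangle$ is self-centralising. So the Sylow $2$-subgroups of $G$ are dihedral or semidihedral.

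In the dihedral case, the Gorenstein--Walter theorem \cite{GW} and $[G:S]\leq2$ show that $G$ is $\PSL_2(q)$, $\PGL_2(q)$ or $A_7$. The last group was excluded above.

Consider the semidihedral case. If $G\neq S$, then $S$ has dihedral Sylow $2$-subgroups and contains all involutions of $G$. Then $x,xa\in S$, whereas $a\notin S$. So $G$ is simple, and by \cite{ABG} it is $M_{11}$, $\PSL_3(q)$ or $\PSU_3(q)$, with $q$ odd. In the last two families a four-group is centralised by a torus of order $(q\mp1)^2/(3,q\mp1)$. This leaves $M_{11}$ and $\PSL_3(3)$. In both groups $C_G(y)\cong\GL_2(3)$. By (i), $\langle a\rangle$ is normal in $C_G(y)$, but $\GL_2(3)$ has no cyclic normal subgroup of order greater than $2$.

\emph{Case 2: $|C|$ is odd.} Now $G=S$, and $|D|$ is twice an odd number. The maximal subgroups of twice odd order in the sporadic groups and the Tits group are the Frobenius groups $7{:}6$, $11{:}10$, $19{:}6$, $29{:}14$, $37{:}18$, $43{:}14$ and $67{:}22$, and the subgroup $7^{1+2}{:}(S_3\times3)$ of the Held group; see \cite{Atlas} and \cite[Section 5.3]{GLS}. In none of them does a cyclic normal subgroup have a centraliser of index two. So we may assume that $G$ is of Lie type in characteristic $\ell$, and is not isomorphic to any $\PSL_2(q)$.

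First, $a$ lies in no proper parabolic subgroup. Otherwise $D$ contains a Borel subgroup $B$, and $\ell$ is odd because $4\nmid|D|$. Apply (ii) to $B\cap B^s$, for a fundamental reflection $s\notin D$. It follows that $G$ has Lie rank one and a Cartan subgroup of order at most $2$. So $G\cong\PSL_2(5)$, which was excluded.

By the Borel--Tits theorem we conclude that $\ell\nmid|C|$. So $a$ is regular semisimple, and its connected centraliser in the adjoint algebraic group is a maximal torus $\mathbf T$. Put $T=\mathbf T\cap G\leq C$. By (i), $D=N_G(\mathbf T)$. Hence $E=D/T$ is the centraliser $C_W(\sigma)$ in the Weyl group $W$ of an element $\sigma\in W\tau$, where $\tau$ is the diagram symmetry defining $G$. The subgroup $C/T$ is abelian, since it embeds in the component group of the centraliser of $a$.

By \eqref{TI}, each non-trivial Sylow subgroup of $C$ is a Sylow subgroup of $G$ in which $D$ controls fusion. As $G$ is perfect, the focal subgroup theorem gives $C=D'$. So $E'=C/T$ is abelian of odd order and has index two in $E$. Consequently, either $|E|=2$ or $E$ has trivial centre.

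Assume $\sigma=\pm w$ with $w\in W$. Then $w$ is central in $E$. So either $w=1$ and $E=W$, or $w$ is a self-centralising involution of $W$. In both cases $4\nmid|W|$, and $G$ is $\PSL_3(q)$ or $\PSU_3(q)$. A maximal torus of these groups that lies in no proper parabolic subgroup either has $|E|=3$, or is the torus of order $(q+1)^2/(3,q+1)$ in $\PSU_3(q)$, $q>2$. The first is impossible as $|E|$ is even. The second contains a non-trivial element centralised by $\SL_2(q)$, contrary to (i) and $4\nmid|D|$.

The remaining types are ${}^2D_m$ with $m\geq4$ even, ${}^3D_4$, ${}^2F_4$, ${}^2G_2$ and ${}^2B_2$. Here $-1\in W$, so $|E|=2$. In type ${}^2D_m$ we have $\sigma\in W(B_m)$. Centralisers in this group have order at least $2m$, so $|E|\geq4$. In the other four types, a maximal subgroup $N_G(\mathbf T)$ with $|E|=2$ occurs only for a torus contained in a Borel subgroup \cite[Table 5.2]{LSS}. This is the final contradiction.
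\end{proof}

\begin{lemma}\label{simple}
If $[D:C]=2$, then $X$ has a companion.
\end{lemma}

\begin{proof}
We use Lemma~\ref{classification}, regarding $\PSL_2(5)$ as $\PSL_2(4)$. Let $Z=1$. If $a$ lay in a Borel subgroup, then by (ii) above a split torus would have order at most $2$, which is false. So $a$ lies in a non-split torus, and Theorem~\ref{psl} applies.

Let $Z\neq1$. By \eqref{congruence}, $Z$ is a cyclic $2$-group, $n=2d$ and $d$ is even. As $d\geq4$, the number $q$ is odd. Let $L$ be the last term of the derived series of $G$. Then $G/L$ is abelian. By \eqref{generate} it is generated by the image of $a$, so it has order at most $2$. Hence $L$ contains the central involution $a^d$, and $L=\SL_2(q)$.

Let $G^*$ be the preimage in $\SL_2(q^2)$ of $\PGL_2(q)\leq\PSL_2(q^2)$. We claim that $G\cong G^*$ if $G\neq L$. Choose $a_0\in G^*$ inducing the same automorphism of $L$ as $a$. Then $a^2=\pm a_0^2$. Some $t\in L$ inverts $a$, and $[a_0,t]=[a,t]=a^{-2}$. If $a^2=-a_0^2$, then $a_0^t=-a_0^{-1}$, so $a_0$ has trace zero and $d=2$. Hence $a^2=a_0^2$, and $a\mapsto a_0$ extends the identity of $L$ to a homomorphism $G\to G^*$. Its kernel is central and meets $L$ trivially, so it is trivial. This proves the claim. Note that each element of $G^*\setminus L$ is semisimple, and hence is conjugate to its inverse.

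Let $\theta$ be a faithful character of a non-split torus of $L$. The corresponding cuspidal representation of $L$ is faithful, has degree $q-1$ and is quaternionic \cite{Janusz}. It is $G$-invariant, so it extends to a representation $V'$ of $G$. The character of $V'$ is real, and an invariant bilinear form on $V'$ is $L$-invariant. So $V'$ is quaternionic.

Let $h\in L$ be a semisimple element whose order is the odd one of the numbers $(q\pm1)/2$. On $\langle h\rangle$ the character of $V'$ is twice the regular character if $h$ is split, and twice the regular character minus $\theta+\theta^{-1}$ otherwise. In both cases $h$ has a fixed space of dimension $2$.

If $X$ were scalar on $V'$, then by \eqref{rho} and Lemma~\ref{moebius}(1) the element $a$ would have at most two eigenvalues. By \eqref{generate}, the image of the group algebra would be generated by two projections, and $\dim V'\leq2$. So $X$ is not scalar. Finally, in case (2) of Proposition~\ref{rankone} the stabiliser of a summand would have index dividing $(q-1)/2$. It would therefore contain $L$, contrary to the irreducibility of $V'|_L$. So case (1) applies.
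\end{proof}

\section{Free companions of Bass units}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a finite group, let $a\in G$ have order $n$, and let $u=u_{k,m}(a)$. The following are equivalent:
\begin{enumerate}
\item $u$ has infinite order modulo the centre of $\U(\Z G)$;
\item $k\not\equiv\pm1\bmod n$, and $a$ has a conjugate other than $a$ and $a^{-1}$;
\item $u$ has a free companion which is a Bass unit or a unit $1+(1-h)g\widetilde{H}$, where $g\in G$ and $H$ is a subgroup containing $h$.
\end{enumerate}
If these conditions hold, then $u$ has a free companion which is a Bass unit or a bicyclic unit, except possibly when there are a prime $r\mid n$ and a divisor $d$ of $n$ with both of the following properties:
\begin{enumerate}
\item[(a)] $k\equiv\pm1\bmod d$, and $r$ is prime to $d$ and has even multiplicative order $2e\geq4$ modulo $d$;
\item[(b)] some section of $G$ is an extension of a group $N$ by a cyclic group of order $d$ that acts faithfully and irreducibly on $N/Z(N)$, an elementary abelian group of order $r^{2e}$.
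\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from \eqref{exp} and Lemma~\ref{centraliser}, and clearly (3) implies (1).

Assume (1). Consider the sections $G_1/G_0$ with $a\in G_1$ in whose group algebra the image $X_k(aG_0)$ of $X_k(a)$ is not central. Choose one of minimal order. Then $(G_1/G_0,aG_0)$ is critical. By Lemmas~\ref{normal}, \ref{core}, \ref{frobenius} and \ref{simple}, the element $X_k(aG_0)$ has a generalised companion. It has a companion unless we are in Lemma~\ref{frobenius}(2) with $e\geq2$. In that case (a) and (b) hold, because a faithful irreducible module over $\mathbb F_r$ for a cyclic group of order $d$ has dimension equal to the order of $r$ modulo $d$.

It remains to lift companions to $G_1$. The element $X_l(bG_0)$ is the image of $X_{l'}(b)$, where $l'$ is prime to $o(b)$ and congruent to $l$ modulo $o(bG_0)$. For the other companions, lift $g$ and $h$ arbitrarily, and replace $H$ by its preimage, or by the group generated by the lift of $h$ if $H=\langle h\rangle$. The resulting element maps to a positive multiple of the given one. So the lifted pair is a free pair, and \eqref{exp} finishes the proof.
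\end{proof}

Condition (a) cannot hold if $n$ is a prime power. So we obtain the conjecture of Gon\c{c}alves and del R\'io in a stronger form.

\begin{corollary}
Let $G$ be a finite group and let $u$ be a Bass unit based on an element of prime power order. If $u$ has infinite order modulo the centre of $\U(\Z G)$, then there is a Bass unit or a bicyclic unit $v$ such that $\langle u^j,v^j\rangle$ is a free group of rank $2$ for some $j$.
\end{corollary}

In several other cases no assumption on the order is needed.

\begin{corollary}
Let $u=u_{k,m}(a)$ have infinite order modulo the centre of $\U(\Z G)$. Assume that $k\in\{2,3\}$, or that $G$ is supersolvable, is metabelian, or has abelian Sylow subgroups. Then $u$ has a free companion which is a Bass unit or a bicyclic unit.
\end{corollary}

\begin{proof}
If $k\in\{2,3\}$ and $k\equiv\pm1\bmod d$, then $d\leq4$, so (a) fails. A group as in (b) has a non-cyclic chief factor, a non-abelian derived subgroup and a non-abelian Sylow $r$-subgroup.
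\end{proof}

The exception in Theorem~\ref{main} is a limitation of the proof, and we know of no counterexample. A test case is $G=7^{1+4}\rtimes C_5$, with $C_5$ acting irreducibly on the Frattini quotient of the extraspecial group and trivially on its centre, $a$ of order $35$ and $k=6$. Here our free companion uses a subgroup $H\cong C_7\times C_7$, and we do not know whether a Bass unit or a bicyclic unit would suffice.

\end{document}
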